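\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\E{\mathbb E}
\newcommand\db{\bar\partial}
\newcommand\heading[1]{\medskip\begin{center}\bfseries #1\end{center}}

\title{On the Riemann hypothesis for typical\\ Helson zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Almost every Helson zeta function $\zeta_\chi(s)=\sum_1^\infty\chi(n)n^{-s}$ satisfies the Riemann hypothesis. We prove that this conclusion is reversed once continuation across the critical line with polynomial growth is required. For almost every $\chi$, \emph{every} Helson zeta function which has such a continuation and correlates with $\chi$ on the primes has a positive proportion of its zeroes to the right of the line. Infinitely many of these zeroes are at distance $\gg1/\sqrt{\log|\gamma|}$ from it. Given a zero-free halfplane for the Riemann zeta function, this distance is optimal, including the constant. We deduce that the characters with values $\pm1$ which have both the continuation and the Riemann hypothesis form a set of Hausdorff dimension zero.
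\end{abstract}

By a character we mean a completely multiplicative function $\chi$ from $\mathbb N$ to the unit circle $\mathbb T$. Its Helson zeta function is
\[ \zeta_\chi(s)=\sum_1^\infty\chi(n)n^{-s}=\prod_p\frac1{1-\chi(p)p^{-s}},\qquad \Re s>1 . \]
We give the set of characters the probability measure under which the values $\chi(p)$ are independent and uniformly distributed. According to Helson \cite{Hels}, $\zeta_\chi$ is almost surely analytic and free of zeroes for $\Re s>1/2$. This is the rigorous form of the usual probabilistic argument in favour of the Riemann hypothesis (RH). Unlike an $L$-function, however, the random $\zeta_\chi$ cannot be continued across the critical line \cite{SW}.

For the characters which do allow a continuation, the results have so far been that there are no restrictions on the zeroes. Seip \cite{S} prescribed the zeroes in a strip, Bochkov and Romanov \cite{BR} prescribed zeroes and poles together, and Bochkov \cite{B} did so with finitely valued characters. Andersson then treated the whole plane.

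\begin{theorem}{\cite[Theorem 5]{A}}
Any two disjoint multisets in the halfplane $\Re s<1$ without finite accumulation points are the zeroes and the poles of a Helson zeta function meromorphic in $\mathbb C$.
\end{theorem}

Theorem 1 gives no bound on the growth of the function. We show that a growth bound changes the picture. Call a character $\psi$ \emph{moderate} if, for some $\alpha<1/2$, the function $\zeta_\psi$ extends meromorphically to $\Re s>\alpha$, has finitely many poles there, and is bounded there by a power of $|\Im s|$ for large $|\Im s|$. Examples are $\psi=1$ and any $\psi$ with partial sums $O(x^\alpha)$.

For moderate $\psi$ write $\rho=\beta+i\gamma$ for the zeroes of $\zeta_\psi$, and $N(\sigma,T)$ for the number of those with $\beta>\sigma$, $|\gamma|\le T$, counted with multiplicity. This number is $O(T\log T)$ for each $\sigma>\alpha$. Let $\mu(\sigma)$ be the Lindel\"of function, that is, the infimum of the $c$ such that $\zeta_\psi(\sigma+it)=O(|t|^c)$. It is convex. Put
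\[ \kappa(\psi)=-\mu'(1/2-0),\qquad \ell(\psi)=\limsup_{|\gamma|\to\infty}\,(\beta-1/2)\sqrt{\log|\gamma|} . \]
For an $L$-function satisfying the Lindel\"of hypothesis, $\kappa$ is the degree. We measure the correlation of two characters by
\[ S(x)=\sum_{p\le x}\psi(p)\overline{\chi(p)}\,\frac{\log p}p . \]
Thus $S(x)\sim\log x$ whenever $\psi(p)=\chi(p)$ outside a set of primes of relative density zero. The main result is as follows.

\begin{theorem}
There is a set $\Omega$ of characters of full measure such that the following holds for every $\chi\in\Omega$ and every moderate $\psi$.

1. If $\zeta_\psi$ has finitely many zeroes in $\Re s>1/2$, then $S(x)=O(\sqrt{\log x})$.

2. If $N(1/2,T)=o(T\log T)$, then $S(x)=o(\log x)$. If $\liminf|S(x)|/\log x>0$, then for every $\lambda\ge0$ and all large $T$
\[ N\Bigl(\frac12+\frac\lambda{\log T},T\Bigr)\gg T\log T . \]

3. If $S(x)/\log x\to c\ne0$, then $\ell(\psi)\ge|c|/\kappa(\psi)$.
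\end{theorem}

The character $\psi$ may be chosen with full knowledge of $\chi$. So there is no way of altering a random Euler product, even at a positive proportion of the primes, which keeps some correlation, produces a continuation of polynomial growth, and preserves RH for almost all zeroes. The proof uses only that $-\zeta_\psi'/\zeta_\psi=\sum\psi(n)\Lambda(n)n^{-s}$ with bounded $\psi(n)$, so it covers Euler products of any degree with bounded local roots.

The next theorem shows that moderate alterations exist and that part 3 is sharp.

\begin{theorem}
Suppose that the Riemann zeta function has no zeroes in $\Re s>\theta$, where $1/2\le\theta<1$. Let $d>2/(1-\theta)$ and $b_0>1/d$. Then for almost every $\chi$ there is a moderate $\psi$, equal to $\chi$ outside a set of primes of relative density zero, such that
\[ \mu(\sigma)\le d\max(0,1/2-\sigma)\quad\text{and}\quad \ell(\psi)\le b_0 . \]
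If $b_0>\sqrt2/d$, the same is true when the $\chi(p)$ are independent random signs, with $\psi$ real.
\end{theorem}

Hence, for almost every $\chi$, the infimum of $\ell(\psi)$ over all density zero alterations with this bound on $\mu$ is exactly $1/d$. The assumption of Theorem 3 with $\theta=7/8$ is the result of the preprint \cite{O}, and $\theta=1/2$ has been announced in \cite{Alp}. We keep it as an explicit hypothesis. No functional equation is claimed for $\zeta_\psi$.

Our last result says that RH forces a moderate character to have no randomness at all, in the sense of dimension. Regard a real character as the sequence of its signs at the primes. The distance between two sequences is $2^{-n}$ if their longest common initial segment has length $n$.

\begin{theorem}
1. The real moderate characters with $N(1/2,T)=o(T\log T)$, and in particular those satisfying RH, form a set of Hausdorff dimension $0$.

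2. Under the assumption of Theorem 3, the set of all real moderate characters has Hausdorff dimension $1$.
\end{theorem}

The growth condition cannot be dropped from Theorem 2. Split the half-line into intervals $[x,x+x^{3/5})$. Each contains $\gg x^{3/5}/\log x$ primes for large $x$, and almost surely the sums of $\chi(p)\log p$ over its subintervals are $O(x^{1/3})$. Resetting the last $x^{2/5}$ primes of each interval, in the manner of \cite[Lemma 1]{BR}, one keeps $\sum_{n\le x}\psi(n)\Lambda(n)=O(x^{2/5}\log x)$. Then $\zeta_\psi$ is analytic and has no zeroes for $\Re s>2/5$.

The closest earlier work known to us concerns models for $L$-functions. Hughes and Rudnick \cite{HR} showed that linear statistics of the zeta zeroes on the scale of the mean spacing have Gaussian low moments, and pointed out that the law itself should not be Gaussian. That tension is behind Theorem 2. Random Euler products of length $\exp\sqrt{\log T}$, which govern part 3, appear in the conjecture of Farmer, Gonek and Hughes \cite{FGH}. Sawin \cite{Saw} combined random Euler products with RH over function fields and raised the question of a number field analogue. Sources of particular techniques are named where they are used.

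\heading{Explicit formula}

The plan for Theorem 2 is this. If few zeroes lie to the right of a vertical line, then a certain Dirichlet polynomial $P$ is bounded above by $C\log T$ on most of $[T,2T]$. In the next section we use $\chi$ alone to build a weight against which $P$ has a larger average, for all $\psi$ correlating with $\chi$ at once.

Let $F=\zeta_\psi$ with $\psi$ moderate. Fix $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[1/8,7/8]$, and put $k(y)=\int\varphi(u)\varphi(u+y)du$. Then $k\ge1/4$ on $[0,1/2]$ and $k=0$ on $[1,\infty)$. For fixed $0<a<1/2$ and for $1/2\le\sigma\le1$ let
\[ U=a\log T,\qquad P(t)=2\Re\sum_n\frac{\psi(n)\Lambda(n)}{n^{\sigma+it}}\,k\Bigl(\frac{\log n}U\Bigr). \]
Throughout, $T$ is large. By the mean value theorem we mean the bound $\int_I|\sum_{n\le T}c_nn^{-it}|^2dt\ll T\sum|c_n|^2$ for intervals $I$ of length $O(T)$.

The following lemma is proved by compressing Weil's Hermitian form to a finite dimensional space. Counting zeroes through the signature of this form goes back to Bombieri \cite{Bom}, and traces and Hilbert--Schmidt norms of its compressions were used by Alp\"oge and Furman \cite{AF}.

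\begin{lemma}
Let $N$ be the number of zeroes of $F$ with $\beta>\sigma$ and $T/2\le\gamma\le3T$. There is a constant $C=C(\psi)>0$ with the following properties.

(i) If $N=0$, then $P\le C\log T$ on $[T,2T]$.

(ii) If $P\ge(C+1)\log T$ on a subset of $[T,2T]$ of measure at least $\eta T$, then $N\gg_{\eta,a}T\log T$.
\end{lemma}

\begin{proof}
Fix $\alpha_1$ with $\max(\alpha,0)<\alpha_1<1/2$. Let $\rho$ run over the zeroes and poles with $\beta>\alpha_1$, with $\epsilon_\rho=1$ for a zero and $\epsilon_\rho=-1$ for a pole. Since $|F(2+it)|\gg1$, the Jensen and Borel--Carath\'eodory inequalities \cite[Lemmas 6.1--6.3]{MV} show that $O(\log(|t|+2))$ of the $\rho$ satisfy $|\gamma-t|\le1$, and that
\begin{equation}\label{local}
\frac{F'}F(s)=\sum_{|\gamma-t|\le1}\frac{\epsilon_\rho}{s-\rho}+O(\log(|t|+2)),\qquad t=\Im s,
\end{equation}
in closed substrips of $\alpha_1<\Re s<3$. So the function
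\[ h(s)=\Re\frac{F'}F(s)-\sum_\rho\Re\frac{\epsilon_\rho}{s-\rho} \]
is harmonic in this strip and is $O(\log(|t|+2))$ in closed substrips.

For $f\in C_c^\infty(0,U)$ put $\hat f(z)=\int f(u)e^{izu}du$ and
\begin{gather*}
W(f)=\frac1\pi\int|\hat f(t)|^2\,\Re D(t)\,dt,\qquad D(t)=\sum_{n\le e^U}\frac{\psi(n)\Lambda(n)}{n^{\sigma+it}},\\
Q_{\Delta,\gamma}(f)=\iint f(u)\overline{f(v)}\,e^{i\gamma(u-v)-\Delta|u-v|}\,du\,dv .
\end{gather*}
For $\Delta>0$ the number $Q_{\Delta,\gamma}(f)$ is the Poisson integral of $|\hat f|^2$ at $\gamma+i\Delta$, and $Q_{0,\gamma}(f)=|\hat f(\gamma)|^2$. These forms are nonnegative. Since $\cosh$ is even,
\begin{equation}\label{refl}
Q_{\Delta,\gamma}(f)+Q_{-\Delta,\gamma}(f)=2\Re\Bigl(\hat f(\gamma-i\Delta)\overline{\hat f(\gamma+i\Delta)}\Bigr).
\end{equation}
The integral $\int|\hat f|^2n^{-it}dt$ vanishes for $n>e^U$. Hence for $1<\sigma<3$
\begin{equation}\label{weil}
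W(f)=-\sum_\rho\epsilon_\rho Q_{\sigma-\beta,\gamma}(f)-\frac1\pi\int|\hat f(t)|^2h(\sigma+it)\,dt .
\end{equation}
Both sides are real analytic in $\sigma\in(\alpha_1,3)$. Indeed, the terms of the series are entire in $\sigma$ and, after two integrations by parts, locally uniformly $O_f(\gamma^{-2})$. The last integral is the restriction to the real axis of a harmonic function. Thus \eqref{weil} holds for our $\sigma$ too.

Let $f_t(u)=U^{-1/2}\varphi(u/U)e^{-itu}$, so that $W(f_t)=P(t)$. Take distinct points $t_1,\dots,t_M\in[T,2T]$ which are congruent modulo $2\pi/U$, and let $f=\sum c_jf_{t_j}$ with $\sum|c_j|^2=1$. The functions $U^{-1/2}e^{-it_ju}$ are orthonormal on $(0,U)$. So $\|f\|_2\le1$, and Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_j|\hat f_{t_j}(t)|^2\le U,\qquad t\in\mathbb R .
\end{equation}
Repeated integration by parts gives
\begin{equation}\label{decay}
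\hat f(z)\ll(T+|z|)^{-10}\quad\text{for } |\Im z|\le1,\ \Re z\notin[3T/4,5T/2].
\end{equation}
If $\gamma\notin[T/2,3T]$, it follows that $Q_{\Delta,\gamma}(f)\ll(T+|\gamma|)^{-2}$, first for $0\le\Delta\le1$ and then, by \eqref{refl}, for $|\Delta|\le1$. Such $\rho$, which include all poles, contribute $o(1)$ to \eqref{weil}. Discarding the zeroes with $\beta\le\sigma$, we get
\begin{equation}\label{upper}
W(f)\le C\log T-{\sum}'Q_{\sigma-\beta,\gamma}(f),
\end{equation}
where $\sum'$ is over the $N$ zeroes in the statement. With $M=1$ this is (i).

For (ii), averaging over the cosets of $(2\pi/U)\mathbb Z$ lets us take all $t_j$ in the given set, with $M\ge\eta TU/2\pi$. View $W$ as a Hermitian form in $(c_j)\in\mathbb C^M$. Its trace is at least $(C+1)M\log T$. By Bessel's inequality, \eqref{bessel}, \eqref{decay} and the mean value theorem,
\[ \|W\|_{\rm HS}^2\ll\sum_j\int|\hat f_{t_j}|^2|D|^2dt\ll U\int_0^{3T}|D|^2dt+1\ll TU^3 . \]
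Let $V\subset\mathbb C^M$ be the subspace on which $\hat f(\gamma-i(\beta-\sigma))=0$ for each of the $N$ zeroes. By \eqref{refl} and \eqref{upper}, its unit vectors satisfy
\[ W(f)\le C\log T+{\sum}'Q_{\beta-\sigma,\gamma}(f). \]
Each form in this sum is nonnegative and has trace at most $U$, by \eqref{bessel}. So the trace of $W$ on $V$ is at most $CM\log T+NU$. As $\dim V^\perp\le N$, the trace on $V^\perp$ is at most $\sqrt N\|W\|_{\rm HS}$. Therefore
\[ M\log T\le NU+O\bigl(\sqrt{NTU^3}\bigr), \]
and (ii) follows.
\end{proof}

For part 3 we need the exact constant in (i).

\begin{lemma}
Let $b>\max(\ell(\psi),0)$ and $\sigma=1/2+b/\sqrt{\log T}$. Then on $[T,2T]$
\[ P\le\bigl(k(0)\kappa(\psi)+o(1)\bigr)\log T . \]
\end{lemma}

\begin{proof}
There is an $x_0\gg1/\sqrt{\log T}$ such that all zeroes with $T/2\le\gamma\le3T$ have $\beta\le\sigma-2x_0$. By \eqref{local}, $F'/F\ll(\log T)^{3/2}$ for $\Re s\ge\sigma-x_0$ and $5T/8\le t\le21T/8$. Further, $F$ has finitely many zeroes in each halfplane $\Re s\ge1/2+\varepsilon$. Littlewood's three circles argument \cite[\S14.2]{T} therefore gives $\log|F(s)|=o(\log|t|)$ uniformly in each such halfplane. In particular $\mu(1/2)=0$.

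Fix a small $\eta>0$, let $t_0\in[3T/4,5T/2]$, and consider the subharmonic function
\[ w(x,t)=\log|F(\sigma-x+it)|-\log|F(\sigma+x+it)| \]
in the rectangle $0\le x\le\eta$, $|t-t_0|\le T/8$. It vanishes for $x=0$. By the Phragm\'en--Lindel\"of theorem, on the side $x=\eta$ it is at most $m\log T$, where $0\le m=\mu(1/2-\eta)+o(1)$. Treating $x\le x_0$ and $x>x_0$ separately, we also see that $w\le O(x\log^2T)$ in the whole rectangle. The maximum principle now gives
\[ w(x,t)\le\frac x\eta\,m\log T+\sin\frac{\pi x}{2\eta}\cosh\frac{\pi(t-t_0)}{2\eta}. \]
Put $t=t_0$, divide by $x$ and let $x\to0$. Since $\eta$ is arbitrarily small,
\begin{equation}\label{point}
-2\Re\frac{F'}F(\sigma+it_0)\le(\kappa(\psi)+o(1))\log T .
\end{equation}

Apply \eqref{weil} to $f_t$. The terms with $\beta<\sigma$ are Poisson integrals. The others have $\gamma\notin[T/2,3T]$, so they and the corresponding Poisson integrals add up to $o(1)$. Hence
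\[ P(t)=-\frac1\pi\int|\hat f_t(y)|^2\,\Re\frac{F'}F(\sigma+iy)\,dy+o(1). \]
By \eqref{local} and \eqref{decay} the range $y\notin[3T/4,5T/2]$ is negligible. It remains to use \eqref{point} and $\int|\hat f_t|^2=2\pi k(0)$.
\end{proof}

\heading{Riesz products}

Write $\langle\,\cdot\,\rangle$ for the mean over $t\in[T,2T]$. Our weight is a Riesz product, as in Montgomery's work on large values \cite{M}. It is far too long for the mean value theorem, so we compute its Fourier coefficients from the randomness of $\chi$. The truncated second moment used for this is familiar from multiplicative chaos, see \cite{Ber}.

\begin{lemma}
Let $0<\varepsilon<1$, $a=\varepsilon^2/1280$, and let $T$ be large in terms of $\varepsilon$. Suppose that $\exp((\log T)^{1/3})\le X\le T^a$, that $r_p=0$ unless $X^\varepsilon<p\le X$, and that
\[ 0\le r_p\le p^{-1/2}\log T,\qquad\sum r_p^2\le(1-\varepsilon)\log T . \]
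Put $R(t)=\prod_p\bigl(1+2r_p\Re(\chi(p)p^{-it})\bigr)$. Then, with probability at least $1-T^{-a}$,
\[ |\langle R\rangle-1|\le T^{-a}\quad\text{and}\quad|\langle R\,\chi(p)p^{-it}\rangle-r_p|\le T^{-a}\ \text{ for all } p\le T^a . \]
\end{lemma}

\begin{proof}
Put $\eta=32a=\varepsilon^2/40$. We have $\max r_p\le X^{-\varepsilon/2}\log T$, so $R>0$ and $\sum r_p^3=o(1)$. Call $\tau\in[-T,T]$ good if $|\sum r_p^2p^{i\tau}|\le X^{-\eta}$, and bad otherwise.

We first bound the measure of the bad set. For a bad $\tau$, one of $O(\log X)$ dyadic blocks $(Y,2Y]$ with $X^\varepsilon\le Y\le X$ contributes at least $X^{-2\eta}\ge Y^{-2\eta/\varepsilon}$ in absolute value. Let $n=\lfloor\log T/\log2Y\rfloor\ll(\log T)^{2/3}$. By the mean value theorem,
\[ \int_{-T}^T\Bigl|\sum_{Y<p\le2Y}r_p^2p^{i\tau}\Bigr|^{2n}d\tau\ll T\,n!\Bigl(\frac{\log^4T}Y\Bigr)^n\le T^{a+o(1)} . \]
So the bad set has measure at most $T^{a+4\eta/\varepsilon+o(1)}\le T^{\varepsilon/4}$.

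Next let $\nu=\varepsilon/4$. Expanding each factor to the second order, we find
\[ \E\,R(0)^{1+\nu}R(\tau)=\prod_p\Bigl(1+\nu(1+\nu)r_p^2+2(1+\nu)r_p^2\cos(\tau\log p)+O(r_p^3)\Bigr). \]
For good $\tau$ this is $O(T^{\nu(1+\nu)(1-\varepsilon)})$, and so is $\E R(0)^{1+\nu}$. Let $\mathbf 1_t$ be the indicator of the event $R(t)>T^{1-\varepsilon/2}$. Markov's inequality gives
\begin{equation}\label{trunc}
\E\,R(0)\mathbf 1_0\ll T^{-\varepsilon^2/16},\qquad \E\,R(0)R(\tau)\mathbf 1_0\ll T^{-\varepsilon^2/16}\quad(\tau\text{ good}).
\end{equation}

Fix $p\le T^a$ and put $g(t)=R(t)\chi(p)p^{-it}$ and $\tilde g(t)=g(t)(1-\mathbf 1_t)$. These are stationary processes, and $\E g=r_p$. Let $K(\tau)=\E g(\tau)\overline{g(0)}$, and define $\tilde K$ likewise. Then
\begin{equation}\label{fejer}
\E|\langle\tilde g\rangle|^2=\frac1T\int_{-T}^T\Bigl(1-\frac{|\tau|}T\Bigr)\tilde K(\tau)\,d\tau .
\end{equation}
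Since $|\tilde K|\le T^{1-\varepsilon/2}$, the bad $\tau$ contribute at most $T^{-\varepsilon/4}$. For good $\tau$ we may replace $\tilde K$ by $K$ with error $O(T^{-\varepsilon^2/16})$, by \eqref{trunc}. With $q$ running over the primes,
\[ K(\tau)=(r_p^2+p^{-i\tau}+r_p^2p^{-2i\tau})\prod_{q\ne p}(1+x_q),\qquad x_q=2r_q^2\cos(\tau\log q). \]
For good $\tau$ we have $|\sum_{q\ne p}x_q|\le3X^{-\eta}$ and $\sum x_q^2\le X^{-2\eta}$. The inequality $|1+wx|^2\le\exp(2x\Re w+|w|^2x^2)$ shows that $\prod_{q\ne p}(1+wx_q)$ is $O(1)$ on the circle $|w|=X^\eta$. By Cauchy's estimate, the $j$-th elementary symmetric function of the $x_q$ is $O(X^{-\eta j})$.

Let $K_1$ be obtained from $K$ by keeping only the terms of degree at most $m=\lfloor\log T/(4\log X)\rfloor$ in the $x_q$. We have just seen that $K=K_1+O(T^{-\eta/4})$ for good $\tau$. Now $K_1$ is a linear combination of exponentials $(n_1/n_2)^{i\tau}$ with $n_1,n_2\le\sqrt T$. Its constant term is $r_p^2$, and the sum of the moduli of its coefficients is at most $3(1+2\log T)^m=T^{o(1)}$. So the bad $\tau$ can be put back into the integral at a cost of $T^{\varepsilon/4-1+o(1)}$. Each nonconstant exponential has mean $O(1/T)$ against the weight in \eqref{fejer}. Altogether,
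\[ \E|\langle\tilde g\rangle|^2=r_p^2+O(T^{-\eta/4}). \]
By \eqref{trunc}, $\E|\langle g-\tilde g\rangle|\ll T^{-\varepsilon^2/16}$. Hence $\E|\langle\tilde g\rangle-r_p|^2\ll T^{-\eta/4}$ and
\[ \E|\langle g\rangle-r_p|\ll T^{-\eta/8}=T^{-4a}. \]
The same argument with $g=R$ and $K=\prod_q(1+x_q)$ gives $\E|\langle R\rangle-1|\ll T^{-4a}$. Markov's inequality and summation over $p$ finish the proof.
\end{proof}

We now prove Theorem 2. Let $T=e^j$, $j\in\mathbb N$. We shall use countably many choices of the weights $r_p=r_p(T)$, none depending on $\chi$ or $\psi$. For each of them we apply Lemma 3 with $\omega\chi(p)$ in place of $\chi(p)$, for every root of unity $\omega$. Let $\Omega$ be the set of $\chi$ such that, in each of these cases, the conclusion of the lemma holds for all large $j$. It has full measure by the Borel--Cantelli lemma. Define $P$ with the value of $a$ from Lemma 3. For $\chi\in\Omega$ and \emph{every} $\psi$, estimating the higher prime powers trivially, we obtain
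\begin{equation}\label{RP}
\langle RP\rangle=2\Re\sum_p\bar\omega\psi(p)\overline{\chi(p)}\,\frac{r_p\log p}{p^\sigma}\,k\Bigl(\frac{\log p}U\Bigr)+O\Bigl(\min\Bigl(\log T,\frac1{\sigma-1/2}\Bigr)\Bigr),
\end{equation}
with an absolute implied constant.

For parts 1 and 2 take $\varepsilon=1/2$, $\sigma=1/2+\lambda/\log T$ and $X=T^{a/2^i}$, where $\lambda\ge0$ and $i\ge1$ are integers, and let
\[ r_p=v\,p^{\sigma-1}/k(\log p/U),\qquad\sqrt X<p\le X . \]
Then $\sum r_p^2\le16e^{2\lambda}v^2$, and \eqref{RP} reads
\begin{equation}\label{RP2}
\langle RP\rangle=2v\,\Re\,\bar\omega\bigl(S(X)-S(\sqrt X)\bigr)+O(\log T).
\end{equation}
Note that $S(x)$ changes by $O(1)$ when $x$ changes by a bounded factor.

In part 1 let $\lambda=0$, $i=1$ and $v=\frac1{10}\sqrt{\log T}$. Lemma 1(i) gives $\langle RP\rangle\le2C\log T$. Letting $\omega$ run over the fourth roots of unity, we get $S(X)-S(\sqrt X)\ll\sqrt{\log X}$, for our values of $X$ and hence for all $X\ge2$. Summing over $X=x,x^{1/2},x^{1/4},\dots$ proves part 1.

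In part 2 suppose that $|S(x)|\ge\varepsilon_0\log x$ at $x=T^{a/2}$, where $\varepsilon_0>0$ is fixed. Choose $J$ with $2^{-J}\le\varepsilon_0/4$. For some $i\le J$ we have $|S(X)-S(\sqrt X)|\ge(\varepsilon_0/2J)\log x$. By \eqref{RP2}, a sufficiently large fixed integer $v$ and a suitable fourth root of unity give $\langle RP\rangle\ge(C+3)\log T$. Let $\mathcal E\subset[T,2T]$ be the set where $P\ge(C+1)\log T$. By H\"older's inequality,
\[ \log T\le\langle RP\,\mathbf 1_{\mathcal E}\rangle\le(|\mathcal E|/T)^{1/4}\langle R^2\rangle^{1/2}\langle P^4\rangle^{1/4}. \]
The mean value theorem gives $\langle P^4\rangle\ll\sum_{n\le T}(\Lambda*\Lambda)(n)^2/n\ll\log^4T$. For $|y|\le1/4$ we have $(1+y)^2\le(1+2y)e^{2y^2}$. So $R^2$ is at most $\exp(8\sum r_p^2)$ times the Riesz product with $2v$ in place of $v$, and $\langle R^2\rangle\ll1$. Thus $|\mathcal E|\gg T$, and Lemma 1(ii) yields $N(1/2+\lambda/\log T,3T)\gg T\log T$. Both assertions of part 2 follow.

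In part 3 we already know that $\ell(\psi)\ge0$, and we may assume it is finite. Let $b>\ell(\psi)$ and $\varepsilon\in(0,1)$ be rational. Put $\delta=b/\sqrt{\log T}$, $\sigma=1/2+\delta$, $\log X=1/(\delta\sqrt\varepsilon)$ and
\[ r_p=2b\sqrt{1-\varepsilon}\;p^{-\sigma}\log p,\qquad X^\varepsilon<p\le X . \]
Let $I_\varepsilon=4\int_{\sqrt\varepsilon}^{1/\sqrt\varepsilon}ye^{-2y}dy<1$. Partial summation gives $\sum r_p^2\sim(1-\varepsilon)I_\varepsilon\log T$, so Lemma 3 applies. Since $\log X=o(U)$ and $S(x)\sim c\log x$, partial summation in \eqref{RP} gives
\[ \langle RP\rangle=\Bigl(k(0)\sqrt{1-\varepsilon}\,I_\varepsilon\frac{\Re(\bar\omega c)}b+o(1)\Bigr)\log T . \]
Compare this with Lemma 2, and let $\varepsilon\to0$ and $\omega\to c/|c|$. We get $|c|/b\le\kappa(\psi)$. This proves Theorem 2.

\heading{Continuation across the line}

Theorem 3 is proved in two steps. We first find a function of polynomial growth in a strip around the critical line which is close to $\zeta_\chi$ on the right. In the next section we convert it into an Euler product. In both sections $z=x+it=s-1/2$ and $A(z)=\zeta_\chi(1/2+z)$.

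We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}. If $\Phi$ is subharmonic in a plane domain, $z_0\in\mathbb C$, and $ge^{-\Phi}\in L^2$, then the equation $\db v=g$ has a solution with
\[ \int|v|^2e^{-2\Phi}(1+|z-z_0|^2)^{-2}\le\int|g|^2e^{-2\Phi}. \]

\begin{lemma}
Let $d>2$ and $b_0>1/d$. For almost every $\chi$ there are $B>\exp(b_0^2d^2)$ and a function $F$ analytic in $|x|<2$ such that

(i) $\log|F(z)|\le(d\max(0,-x)+o(1))\log|t|$ uniformly as $|t|\to\infty$;

(ii) $|F/A-1|\le1/2$ for $x\ge b_0/\sqrt{\log(|t|+B)}$;

(iii) $\int\sup_{2/d\le x<2}|F(z)/A(z)-1|\,\log(|t|+2)\,dt<\infty$.

\noindent For random signs the same holds if $b_0>\sqrt2/d$, with $F$ real on the real axis.
\end{lemma}

\begin{proof}
Choose $b$ and $0<\eta<1/10$ with $(1+\eta)b\le b_0$ and $(1-4\eta)bd>1$, and define $\varepsilon>0$ by $((1-4\eta)bd)^{-2}=1-3\varepsilon$. For large $B$ put
\[ L(t)=\log(|t|+B),\qquad\delta(t)=b/\sqrt{L(t)} . \]
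Implied constants will not depend on $B$. Given an integer $\tau$, we abbreviate $L=L(\tau)$, $\delta=\delta(\tau)$. For $|t-\tau|\le L$ we have $L(t)=L+o(1)$ as $B\to\infty$. Let $\Pi_\tau(x_0)$ be the rectangle $x_0\le x\le5$, $|t-\tau|\le L$.

\emph{Bounds for the random function.} We have $A'/A=-Z+O(1/x)$ for $0<x\le5$, where $Z(z)=\sum\chi(p)p^{-1/2-z}\log p$. By independence, for $w\in\mathbb C$,
\begin{equation}\label{subg}
\E\,e^{\Re(wZ(z))}\le e^{|w|^2V(x)/4},\qquad V(x)=\sum_p\frac{\log^2p}{p^{1+2x}}\sim\frac1{4x^2}\quad(x\to0).
\end{equation}
The function $e^{\Re(wZ)}$ is subharmonic. Its mean value inequality on discs of radius $r<x_0$ gives
\begin{equation}\label{sup}
\E\max_{\Pi_\tau(x_0)}e^{\Re(wZ)}\ll Lr^{-2}e^{|w|^2V(x_0-r)/4}.
\end{equation}
Use this for $x_0=\delta/2,\delta,2\delta,\dots$, with $r=x_0/2$ and $w=\pm x_0\sqrt L$, $\pm ix_0\sqrt L$. Outside an event of probability $O(e^{-2L})$ we obtain $A'/A\ll\sqrt L/x$ in $\Pi_\tau(\delta/2)$. Consequently
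\begin{equation}\label{crude}
A'/A\ll L\quad\text{and}\quad\log|A|\ll\sqrt L\log L\quad\text{in }\Pi_\tau(\delta/2).
\end{equation}
Next put
\[ d_\tau=\min\Bigl(d,\ d+\frac2L\min_{\Pi_\tau((1-3\eta)\delta)}\Re\frac{A'}A\Bigr). \]
By \eqref{sup} with $w=4/d$ and $r=\eta\delta$,
\[ \E\,e^{-2d_\tau L/d}\le e^{(-2+1-3\varepsilon+o(1))L}\le e^{-(1+2\varepsilon)L}. \]
Hence, with probability tending to $1$ as $B\to\infty$, the bounds \eqref{crude} hold for all $\tau\in\mathbb Z$, and also
\begin{equation}\label{sum}
\sum_\tau e^{(\varepsilon-2d_\tau/d)L(\tau)}\le1 .
\end{equation}
Almost surely this happens for arbitrarily large integers $B$. Fix such a $B$. Note that \eqref{sum} forces $d_\tau\ge\varepsilon d/2$.

\emph{The weight.} In the rectangle $|x|<3$, $|t-\tau|<L$ define
\[ \Phi_\tau(z)=\begin{cases}\log|A(z)|-d_\tau L(x-\delta),&x\ge\delta,\\ \log|A(2\delta-x+it)|+dL(\delta-x),&x\le\delta.\end{cases} \]
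This function is harmonic off the line $x=\delta$. Across the line its $x$-derivative jumps by $2\Re(A'/A)+(d-d_\tau)L\ge0$. So $\Phi_\tau$ is subharmonic. By \eqref{crude} it has Lipschitz constant $O(L)$, and
\begin{equation}\label{Phi}
\Phi_\tau\le dL\max(0,-x)+O(\sqrt L\log L).
\end{equation}
For $(1-3\eta)\delta\le x\le(1-\eta/2)\delta$, integration of $\Re(A'/A)$ from $x$ to $2\delta-x$ gives
\begin{equation}\label{gain}
\Phi_\tau(z)-\log|A(z)|\ge d_\tau L(\delta-x)\ge2c\sqrt L,\qquad c=\varepsilon d\eta b/8 .
\end{equation}

\emph{Correction of a cutoff.} Let $q(z)=q_0(x/\delta(t))$, where $q_0$ is smooth, vanishes on $(-\infty,1-2\eta]$ and equals $1$ on $[1-\eta,\infty)$. We extend $qA$ by zero to $x\le0$. Let $g_\tau$ be $A\db q$ multiplied by the indicator of $\tau-1/2\le t<\tau+1/2$. It is supported in the range of \eqref{gain}, so $g_\tau\ll\sqrt L\,e^{-2c\sqrt L}e^{\Phi_\tau}$.

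Solve $\db v_\tau=g_\tau e^{-(z-i\tau)^2}$ in the rectangle by H\"ormander's theorem, with the weight $\Phi_\tau$ and $z_0=i\tau$. The Cauchy--Green formula in the disc of radius $r$ about $z$ gives $|v_\tau(z)|\ll r^{-1}\|v_\tau\|_2+r\|\db v_\tau\|_\infty$, the norms being taken over the disc. With $r=1/L$ we get
\[ |v_\tau|\le L^{O(1)}e^{-2c\sqrt L}e^{\Phi_\tau}\qquad\text{for }|x|\le2,\ |t-\tau|\le L/2 . \]
Multiply $v_\tau e^{(z-i\tau)^2}$ by a smooth cutoff in $t$, equal to $1$ for $|t-\tau|\le L/3$ and to $0$ for $|t-\tau|\ge L/2$. The resulting function $u_\tau$ satisfies, for $|x|<2$,
\begin{equation}\label{u}
|u_\tau|\le e^{-c\sqrt L-(t-\tau)^2}e^{\Phi_\tau},\qquad\db u_\tau=g_\tau+e_\tau,\qquad|e_\tau|\le e^{-L^2/10}.
\end{equation}
The sum $e_*=\sum e_\tau$ is $O((|t|+B)^{-10})$. So is the area integral
\[ E(z)=\frac1\pi\int_{|\Re w|<2}\frac{e^{(z-w)^2}}{z-w}\,e_*(w)\,dm(w), \]
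and $\db E=e_*$. It follows that
\[ F=qA-\sum_\tau u_\tau+E \]
is analytic in $|x|<2$. Property (i) follows from \eqref{crude}, \eqref{Phi} and \eqref{u}. For $x\ge(1+\eta)\delta(t)$ we have $q=1$, and $x\ge\delta(\tau)$ for each $\tau$ which contributes. Therefore
\[ \Bigl|\frac FA-1\Bigr|\ll\sum_{|t-\tau|\le L/2}e^{-c\sqrt L-(t-\tau)^2-d_\tau L(x-\delta)}+(|t|+B)^{-9}. \]
This gives (ii) when $B$ is large. Since $d_\tau L\delta=O(\sqrt L)$, it also gives (iii), by \eqref{sum}.

For random signs \eqref{subg} holds with $2V$ in place of $V$, which costs a factor $\sqrt2$ in $b$. At the end we replace $F(z)$ by $(F(z)+\overline{F(\bar z)})/2$. This preserves (i)--(iii).
\end{proof}

\heading{Construction of $\psi$}

As in \cite{S,BR}, we read off the required change at the primes from a Mellin transform. To keep control of the growth we carry out the change at random, an idea used for Beurling primes in \cite{DMV}.

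\begin{lemma}
Let $0<\nu<1$, and let $Y_p$ be independent with $\E Y_p=0$, $|Y_p|\le2$ and $\E|Y_p|^2\le p^{-\nu}$. Almost surely the series $Y(s)=\sum Y_pp^{-s}$ converges for $\Re s>(1-\nu)/2$, and $Y(s)=o(\log|t|)$ uniformly in each smaller halfplane.
\end{lemma}

\begin{proof}
Convergence follows from Kolmogorov's theorem. Let $\sigma_0>(1-\nu)/2$. For fixed $w$ and $\Re s\ge\sigma_0$ we have $\E e^{\Re(wY(s))}\le\exp(C_w\sum p^{-\nu-2\sigma_0})$. So for each $n$ the expectation of the subharmonic function $e^{n|Y|}$ is bounded in this halfplane. Let $\sigma_1>\sigma_0$, and let $M_\tau$ be the maximum of $|Y|$ on $\sigma_1\le\Re s\le2$, $|t-\tau|\le1$. The mean value inequality shows that $\E e^{nM_\tau}$ is bounded in $\tau\in\mathbb Z$. Hence $\sum(1+\tau^2)^{-1}e^{nM_\tau}<\infty$ almost surely, and $M_\tau\le(2/n)\log(|\tau|+2)+O(1)$.
\end{proof}

Let $d$ and $b_0$ be as in Theorem 3, and let $F$ be given by Lemma 4. By (ii) the principal branch $G=\log(F/A)$ is analytic and bounded in $1/d<x<2$, and $|G|\le2|F/A-1|$. Put
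\[ c_p=\frac{\log p}{2\pi i}\int_{\Re w=2/d}G(w)p^{w-1/2}dw . \]
By (iii), $c_p\ll p^{2/d-1/2}\log p$. The hypothesis on the Riemann zeta function implies that
\[ H(s)=\sum_p p^{-s}\log p-\frac1{s-1} \]
continues analytically to $\Re s>\theta$. By the argument of \cite[\S14.2]{T} it is $o(\log|t|)$ in every smaller halfplane. For $2/d<x<3/2$, summing under the integral and applying Cauchy's formula, we find
\begin{gather*}
\sum_pc_pp^{-1/2-z}=G(z)+H_1(z),\\
H_1(z)=\frac1{2\pi i}\int_{\Re w=3/2}\frac{G(w)}{z-w}\,dw+\frac1{2\pi i}\int_{\Re w=2/d}G(w)H(1+z-w)\,dw .
\end{gather*}
By (iii), $H_1$ is analytic in the strip $2/d+\theta-1<x<3/2$ and is $o(\log|t|)$ in closed substrips. The left edge of this strip is negative, by the choice of $d$.

Fix $0<\nu<1/2-2/d$. Replace by zero the finitely many $c_p$ with $|c_p|>p^{-\nu}$. This only adds a Dirichlet polynomial to $H_1$. Select each prime $p$ with probability $p^{-\nu}$, independently of $\chi$ and of the other primes, and let $\xi_p$ be the indicator of selection. At the unselected primes put $\psi(p)=\chi(p)$. At the selected ones let the $\psi(p)$ be independent unimodular random variables with mean $p^\nu c_p$. In the case of signs $c_p$ is real, and we take $\psi(p)=\pm1$. Then
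\[ \psi(p)-\chi(p)=c_p+(\xi_p\psi(p)-c_p)-\xi_p\chi(p). \]
Lemma 5 applies to $\xi_p\psi(p)-c_p$ conditionally on $\chi$, and to $\xi_p\chi(p)$ unconditionally. Moreover, $\sum\xi_pp^{-\sigma}<\infty$ almost surely for all $\sigma>1-\nu$. So the selected primes have relative density zero, and their higher powers contribute to $\log(\zeta_\psi/\zeta_\chi)$ a series converging absolutely for $\Re s>(1-\nu)/2$.

By Fubini's theorem, for almost every $\chi$ there is a choice of $\psi$ for which all of this holds. For that choice
\[ \zeta_\psi(1/2+z)=A(z)e^{G(z)+H_2(z)}=F(z)e^{H_2(z)},\qquad1/2<x<3/2, \]
where $H_2$ extends analytically to a strip $-\eta_0<x<3/2$ with $\eta_0>0$ and is $o(\log|t|)$ in its closed substrips. The right hand side continues $\zeta_\psi$ across the critical line. The bounds on $\mu$ and $\ell(\psi)$ now follow from (i) and (ii). This proves Theorem 3.

\heading{Hausdorff dimension}

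It remains to prove Theorem 4. The principle is that a sequence of positive dimension correlates with a random one. A version for effective dimension is due to Greenberg, Miller, Shen and Westrick \cite{GMSW}. We give a direct proof of the form we need. Write $\mathsf h$ for the binary entropy function.

\begin{lemma}
Let $\Omega$ be a set of characters of full measure. The real characters $\psi$ such that $S(x)=o(\log x)$ for every $\chi\in\Omega$ form a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Choose a compact set $\mathcal K\subset\Omega$ of measure at least $1/2$. Let $\mathcal B_j$, $j\ge1$, be the block of primes in $(2^{j-1},2^j]$. It has $n_j\asymp2^j/j$ elements, and on it the weights $w_p=(\log p)/p$ satisfy $c_1\le n_jw_p\le c_2$ with absolute positive constants.

Given a real $\psi$, we choose $\chi$ block by block so that the conditional measure of $\mathcal K$, given the first $j$ blocks, is at least $2^{-j-1}$. Once $j-1$ blocks are chosen, the set $\mathcal A_j\subset\mathbb T^{n_j}$ of allowed values for the next block is compact and has measure at least $2^{-j-1}$. For a sign pattern $v$ on $\mathcal B_j$ put
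\[ s_j(v)=\max_{\chi\in\mathcal A_j}\sum_{p\in\mathcal B_j}w_pv_p\Re\chi(p). \]
Choose the $j$-th block of $\chi$, by some fixed rule, so that it attains $s_j(\psi)$. The resulting $\chi$ lies in $\mathcal K$, because $\mathcal K$ is closed, and $\Re S(2^j)=\sum_{i\le j}s_i(\psi)$. Note that $\mathcal A_j$ depends only on the first $j-1$ blocks of $\psi$.

For uniformly distributed $\chi$ and fixed $v$, Hoeffding's inequality shows that the sum in the definition of $s_j(v)$ deviates from zero by a given amount with probability exponentially small in $n_j$. This is far less than $2^{-j-1}$. Hence $s_j(v)\ge-o(1)$ uniformly in $v$.

Fix $0<\varepsilon<1/2$ and let $\mathcal V_j=\{v\colon s_j(v)\le c_1\varepsilon/4\}$. We claim that $|\mathcal V_j|\le2^{\mathsf h(\varepsilon)n_j}$ for large $j$. If not, the Sauer--Shelah lemma \cite{Sau} provides a set $I\subset\mathcal B_j$ with $|I|\ge\varepsilon n_j$ on which $\mathcal V_j$ realizes every sign pattern. For uniformly distributed $\chi$ pick $v\in\mathcal V_j$, depending only on $\chi|_I$, with $v_p\Re\chi(p)=|\Re\chi(p)|$ on $I$. The sum over $I$ then has mean at least $2c_1\varepsilon/\pi$. The sum over $\mathcal B_j\setminus I$ has mean zero given $\chi|_I$. By Hoeffding's inequality the total exceeds $c_1\varepsilon/4$ outside a set of measure exponentially small in $n_j$. So it does so at some point of $\mathcal A_j$, which contradicts $v\in\mathcal V_j$.

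Now let $\psi$ be as in the statement. Then $\sum_{i\le j}s_i(\psi)=o(j)$, so the $j$-th block of $\psi$ belongs to $\mathcal V_j$ for a set of $j$ of density one. For each $r$ there are therefore infinitely many $j$ such that this holds for all of the blocks $j-r+1,\dots,j$. For large $j$, the number of sign patterns on the primes up to $2^j$ with the latter property is at most
\[ 2^{\pi(2^{j-r})+\mathsf h(\varepsilon)\pi(2^j)}. \]
Each of them determines a set of diameter $2^{-\pi(2^j)}$. The dimension is thus at most $2^{-r}+\mathsf h(\varepsilon)$, which can be made arbitrarily small.
\end{proof}

Part 1 of Theorem 4 follows from this lemma and part 2 of Theorem 2.

For part 2, suppose that the real moderate characters have dimension less than some $u<1$. Then there are sign patterns of lengths $m_i$ with $\sum2^{-um_i}<\infty$ such that every real moderate character begins with infinitely many of them. Choose $\varepsilon>0$ small enough that $\mathsf h(\varepsilon)<1-u$. A random sign sequence differs from the $i$-th pattern in at most $\varepsilon m_i$ places with probability at most $2^{-um_i}$. Almost surely this happens for only finitely many $i$. But by Theorem 3 almost every sign sequence agrees with a real moderate character outside a set of density zero, so it happens for infinitely many $i$. This contradiction proves Theorem 4.

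\end{document}
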